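\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Fredholm criteria in scale calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the nonlinear Fredholm property of polyfold theory to estimates for linearizations. For maps that are classically differentiable in all but finitely many directions, as in Wehrheim's criterion, we find a linear condition that is necessary and sufficient, with no loss of a level. We then remove each of the two structural assumptions of that criterion. On the usual Sobolev scales, uniform elliptic estimates suffice without any continuity in the operator norm. On all scales, the finitely many parameters can be replaced by infinitely many. Conversely, every sc-Fredholm germ has a Kuranishi normal form after raising the index by two. Examples show that Wehrheim's hypotheses do not give the bottom level, that they must be supplemented by an index condition on all levels, and that the coordinate invariant form of the estimates is not sufficient.
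\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polyfold theory \cite{hwzbook} describes moduli spaces of pseudoholomorphic curves as zero sets of scale smooth maps. The linearizations of such a map vary continuously only in the strong operator topology, and a Fredholm linearization does not lead to an implicit function theorem \cite{FZW}. Hofer, Wysocki and Zehnder therefore call a map sc-Fredholm if, in suitable coordinates and up to finitely many dimensions, it differs from the identity by a contraction on every level.

Two criteria are used to find such coordinates: that of Wehrheim \cite[Thm.~4.5]{W}, and the basic germ criterion of \cite[Prop.~4.26]{hwzgw}, \cite[Thm.~3.58]{hwzI}. Both split off finitely many parameters and assume that the derivative in the remaining directions is continuous in the operator norm. Both are sufficient conditions only. Wehrheim asks less of the linearized operators, but obtains the contraction only on the levels $m\ge1$, and she observes in \cite[Rmk.~4.6]{W} that there is no evident converse. The purpose of this note is to make the criterion sharp, to remove its two assumptions, and to prove a converse.

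After an inversion lemma in \S\ref{s:calc}, we introduce in \S\ref{s:lin} the notion of a uniformly Fredholm family of operators. This means constant index together with a uniform estimate, which on the levels $m\ge1$ is the usual elliptic estimate
\begin{equation}\label{ell}
|\xi|_m\le c\,\bigl(|L\xi|_m+|\xi|_{m-1}\bigr).
\end{equation}
The main results are in \S\ref{s:nonlin}. Theorem~\ref{thm:split} shows that a map with Wehrheim's differentiability property is sc-Fredholm, bottom level included, \emph{if and only if} its partial linearizations along the parameter space are uniformly Fredholm on every level. Theorem~\ref{thm:ell} drops the differentiability and the norm continuity. On reflexive scales with one interpolation inequality, the Fredholm property follows, after raising the index, from constant index and \eqref{ell} at the smooth points of a neighbourhood in each level $m$. Theorem~\ref{thm:freeze} allows an infinite dimensional space of parameters. From it we deduce the converse, Theorem~\ref{thm:conv}: after raising the index by two, every sc-Fredholm germ takes the form $(v,y)\mapsto(A(v,y),y)$. So our criteria are also necessary, up to raising the index and changing coordinates in the base. As consequences, sc-Fredholm germs satisfy an inverse function theorem and are closed under composition, again up to raising the index.

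The examples in \S\ref{s:ex} mark the limits of these results. Under the hypotheses of \cite{W} the bottom level is in general lost (Example~\ref{ex:zero}). Those hypotheses also have to be strengthened by requiring constant index on every level, since Example~\ref{ex:index} is a counterexample to \cite[Thm.~4.5]{W} as stated. The application to Floer theory is not affected, because \cite[\S5.5]{W} verifies the index condition on all levels. Finally, one would like a coordinate invariant linear criterion. The natural candidate asks for uniformity on level $m$ only for base points in a neighbourhood in level $m+1$. This condition is necessary (Proposition~\ref{prop:nec}), but it is not sufficient (Example~\ref{ex:shift}). We do not know whether the assumptions on the scale in Theorem~\ref{thm:ell} can be omitted.

Several ingredients come from earlier work. Sufficiency in Theorem~\ref{thm:split} rests on the contraction argument of \cite{W,hwzgw}; what is new there is the exact hypothesis and its necessity. Proposition~\ref{prop:nec} refines the openness of transversality proven in \cite{FZW}. A normal form for submersions to finite dimensional spaces is due to Filippenko \cite{Fi}. That surjectivity does not require a continuous derivative is an idea of Ekeland \cite{Ek}, see also \cite{IZ}, and we implement it by an ordering argument in the manner of \cite{BB}. Gerstenberger \cite{Ge} points out the difficulty of composing sc-Fredholm maps and develops a different Fredholm notion based on the Nash--Moser theorem. We use no tame estimates.

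\section{Scale calculus for germs}\label{s:calc}

We write $|\cdot|_m$ for the norm on the level $E_m$ of an sc-Banach space $E$, and $E^k=(E_{m+k})_{m\ge0}$ for the space with raised index. Points of $E_\infty=\bigcap E_m$ are called smooth. The letters $Q,Q'$ denote partial quadrants $[0,\infty)^a\times\R^b$, possibly of dimension zero. All germs are taken at $0$. A statement holds \emph{near $0$ on level $m$} if it holds in some neighbourhood of $0$ in the $m$-th level. Constants $c$ may depend on the level and change from line to line.

We use germs as in \cite[\S2.1]{hwz2}. A germ $\Phi:Q\times E\to F$ is sc$^0$ if for each $m$ it maps a neighbourhood of $0$ in $Q\times E_m$ continuously to $F_m$. It is sc$^1$ if moreover, for $x$ near $0$ on level $1$, there is a bounded operator $\rD\Phi(x)$ on level $0$ with
\[
|\Phi(x+\xi)-\Phi(x)-\rD\Phi(x)\xi|_0=o(|\xi|_1),
\]
and the tangent map $\rT\Phi(x,\xi)=(\Phi(x),\rD\Phi(x)\xi)$ is sc$^0$ for the levels $(Q\times E_{m+1})\times(\R^{a+b}\times E_m)$. It is sc$^{k+1}$ if $\rT\Phi$ is sc$^k$, and sc-smooth if it is sc$^k$ for all $k$. The neighbourhoods may depend on $m$ and $k$. We write $\Phi^k$ for the induced germ $Q\times E^k\to F^k$, and call $\Phi$ an \emph{sc$^+$ germ} if it is sc-smooth as a germ with values in $F^1$.

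We will use the following facts from \cite[Ch.~1]{hwzbook}. The chain rule holds, and a map that is classically smooth on each level is sc-smooth. Finite dimensional subspaces of $E_\infty$ have sc-complements. The sum of an sc-Fredholm operator and a linear sc$^+$ operator is sc-Fredholm. An sc-smooth germ is classically $C^1$ from level $m+1$ to level $m$. In particular, sc$^+$ germs, which include all sc-smooth germs with finite dimensional target, are $C^1$ on each level $m\ge1$.

For $x$ near $0$ on level $m+1$, the operators $\rD\Phi(x)$ are strongly continuous and uniformly bounded on level $m$. The mean value formula, applied to $\Phi$ and to $\rT\Phi$, therefore gives
\begin{align}
|\Phi(x)-\Phi(x')|_m&\le c\,|x-x'|_m&&\text{for $x,x'$ near $0$ on level $m+1$,}\label{lip}\\
|(\rD\Phi(x)-\rD\Phi(x'))\xi|_m&\le c\,|x-x'|_{m+1}|\xi|_{m+1}&&\text{for $x,x'$ near $0$ on level $m+2$.}\label{lip2}
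\end{align}

The next lemma produces all our coordinate changes. Its proof uses an induction over tangent maps, as does the germ implicit function theorem of \cite[\S2.3]{hwz2}. Here, however, there is no contraction and the parameter may be infinite dimensional.

\begin{lemma}\label{lem:inv}
Let $P,E,Z$ be sc-Banach spaces and $f:(Q\times P)\times E\to Z$ an sc-smooth germ with $f(0)=0$. Suppose that for each $m$ there are $c,\eps,\delta>0$ such that $f$ is continuous on level $m$ for $|q|_m<\delta$, $|e|_m\le\eps$, and the following holds.
\begin{enumerate}
\item[(a)] $|e-e'|_m\le c\,|f(q,e)-f(q,e')|_m$ for $|q|_m<\delta$ and $|e|_m,|e'|_m\le\eps$.
\item[(b)] For $|q|_m,|z|_m<\delta$ there is a solution of $f(q,e)=z$ with $|e|_m\le\eps$.
\item[(c)] $\rD_Ef(x):E_m\to Z_m$ has dense range for $x$ near $0$ on level $m+1$.
\end{enumerate}
Then $h(q,e)=(q,f(q,e))$ is an sc-diffeomorphism germ.
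\end{lemma}

\begin{proof}
\emph{Step 1.} On each level, (a) and (b) give a unique solution $e(q,z)$, and
\[
|e(q,z)-e(q',z')|_m\le c\,|z-f(q,e(q',z'))|_m .
\]
The right side tends to $0$ as $(q,z)\to(q',z')$. So the solution is continuous, and by uniqueness the solutions on different levels agree near $0$. Thus $h$ has an sc$^0$ inverse $g$.

Differentiating (a) in directions $\xi\in E_{m+1}$ and using density gives $|\xi|_m\le c|\rD_Ef(x)\xi|_m$ for $x$ near $0$ on level $m+1$. By (c) this operator is invertible. If we control the dependence on $q$ by \eqref{lip}, we obtain for $x,x'$ near $0$ on level $m+1$
\begin{equation}\label{star}
|x-x'|_m\le c\,|h(x)-h(x')|_m,\qquad \rD h(x)\text{ is invertible on level $m$ with }\|\rD h(x)^{-1}\|\le c .
\end{equation}
From now on we use only that $h$ is sc-smooth, preserves the $Q$-coordinate, has an sc$^0$ inverse $g$, and satisfies \eqref{star} for all $m$.

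\emph{Step 2: $g$ is sc$^1$.} Let $y$ be near $0$ on level $1$ and $x=g(y)$. Consider points $y+\tau_\nu\eta_\nu$ of the quadrant with $|\eta_\nu|_1=1$ and $\tau_\nu\searrow0$. By compactness we may assume that $\eta_\nu\to\eta$ on level $0$. We must show that $\tau_\nu^{-1}(g(y+\tau_\nu\eta_\nu)-x)$ converges on level $0$ to $\xi:=\rD h(x)^{-1}\eta$.

Choose $\zeta$ on level $1$ with the same $Q$-component as $\xi$, which is also that of $\eta$. Let $\zeta_\nu$ be obtained from $\zeta$ by replacing this component with that of $\eta_\nu$. Then $x+\tau_\nu\zeta_\nu$ lies in the quadrant and $\zeta_\nu\to\zeta$ on level $1$. By \eqref{star},
\[
|g(y+\tau_\nu\eta_\nu)-x-\tau_\nu\zeta_\nu|_0\le c\,|y+\tau_\nu\eta_\nu-h(x+\tau_\nu\zeta_\nu)|_0\le c\,\tau_\nu\bigl(|\rD h(x)(\xi-\zeta)|_0+o(1)\bigr).
\]
Since $|\xi-\zeta|_0$ can be made arbitrarily small, the convergence follows. So $\rD g(y)=\rD h(x)^{-1}$. Uniformly bounded inverses of a strongly continuous family are strongly continuous. Hence $\rT g=(\rT h)^{-1}$ is sc$^0$.

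\emph{Step 3: $\rT h$ has the same properties as $h$.} Only \eqref{star} remains to be checked. The derivative of $\rT h$ on level $m$ is triangular. Its diagonal entries are $\rD h(x)$ on the levels $m+1$ and $m$, and its off-diagonal entry is uniformly bounded. So it has a uniformly bounded inverse. Next, $|x-x'|_{m+1}\le c|h(x)-h(x')|_{m+1}$, and \eqref{lip2} gives
\[
|\xi-\xi'|_m\le c\,|\rD h(x)(\xi-\xi')|_m\le c\,|\rD h(x)\xi-\rD h(x')\xi'|_m+c\,|x-x'|_{m+1}
\]
for $(x,\xi),(x',\xi')$ near $0$ on level $m+1$ of the tangent space. This proves \eqref{star} for $\rT h$.

Consequently, if all germs with the properties of Step 1 have sc$^k$ inverses, then $\rT g$ is sc$^k$ and $g$ is sc$^{k+1}$. Induction on $k$ finishes the proof.
\end{proof}

\section{Fredholm property for families of linear operators}\label{s:lin}

Let $L_0:E\to F$ be an sc-Fredholm operator with kernel $K$ and image $Y$. Choose an sc-projection $\Pi_K:E\to K$ and an sc-splitting $F=C\oplus Y$, with projection $\Pi_Y$. For any operator $L$ from $E$ to $F$ put
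\[
\widehat L:=(\Pi_K,\Pi_YL):E\to K\times Y .
\]
Then $\widehat L_0$ is an sc-isomorphism, and $\ind\widehat L=\ind L-\ind L_0$ on any level on which $L$ is Fredholm. We consider families $L_x:E_m\to F_m$ of bounded operators, where $x$ ranges over a metric space with base point $0$.

\begin{definition}
The family $(L_x)$ is {\bf uniformly Fredholm on level $m$} if for all $x$ near $0$ the operator $L_x:E_m\to F_m$ is Fredholm with the index of $L_0$, and
\begin{equation}\label{unif}
|\xi|_m\le c\,|\widehat L_x\xi|_m\qquad\text{for all }\xi\in E_m
\end{equation}
with $c$ independent of $x$. Equivalently, the $\widehat L_x$ have uniformly bounded inverses on level $m$.
\end{definition}

We call the family \emph{continuous on level $j$} if it acts on level $j$ and $L_{x_\nu}\xi_\nu\to L_0\xi$ in $F_j$ whenever $x_\nu\to0$ and $\xi_\nu\to\xi$ in $E_j$. It is then uniformly bounded on level $j$ near $0$. The following lemma shows that in the cases we need, \eqref{unif} does not depend on the choice of projections.

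\begin{lemma}\label{lem:lin}
\emph{(a)} If $(L_x)$ is continuous on level $m$, then \eqref{unif} is equivalent to:
\begin{enumerate}
\item[(P)] If $x_\nu\to0$, the sequence $\xi_\nu$ is bounded in $E_m$, and $L_{x_\nu}\xi_\nu$ converges in $F_m$, then $\xi_\nu$ has a convergent subsequence in $E_m$.
\end{enumerate}
\emph{(b)} If $m\ge1$ and $(L_x)$ is continuous on level $m-1$, then \eqref{unif} is equivalent to the elliptic estimate \eqref{ell} for $L_x$, uniformly for $x$ near $0$. If the family is also continuous on level $m$, then both are equivalent to condition \emph{(ii-b)} of \cite[Def.~4.3]{W}:
\begin{enumerate}
\item[(W)] If $x_\nu\to0$, the sequence $\xi_\nu$ is bounded in $E_m$, and $L_{x_\nu}\xi_\nu\to0$ in $F_m$, then $L_0\xi_\nu\to0$ in $F_m$ along a subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L_\nu=L_{x_\nu}$. If \eqref{unif} fails, then there are sequences with
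\begin{equation}\label{bad}
x_\nu\to0,\qquad|\xi_\nu|_m=1,\qquad|\widehat L_\nu\xi_\nu|_m\to0 .
\end{equation}

(a) In \eqref{bad} the $C$-components of $L_\nu\xi_\nu$ are bounded, so $L_\nu\xi_\nu$ converges along a subsequence. Then (P) gives a limit $\xi$ with $|\xi|_m=1$ and $\widehat L_0\xi=0$, which is impossible. Conversely, for sequences as in (P), a subsequence of $\widehat L_\nu\xi_\nu$ converges, say to $\widehat L_0\xi$. Then $\widehat L_\nu(\xi_\nu-\xi)\to0$, and \eqref{unif} gives $\xi_\nu\to\xi$.

(b) Since $\Pi_K$ is bounded from $E_{m-1}$ to $K$, \eqref{unif} implies \eqref{ell}. With continuity on level $m$ it also implies (P), and (P) implies (W). Now assume \eqref{bad}. Along a subsequence, $\xi_\nu\to\xi$ in $E_{m-1}$ with $\widehat L_0\xi=0$, so $\xi=0$. Hence $L_\nu\xi_\nu\to0$ in $F_{m-1}$. In particular the $C$-components tend to $0$, so $L_\nu\xi_\nu\to0$ in $F_m$. This contradicts \eqref{ell}. It also contradicts (W), which would give $\widehat L_0\xi_\nu\to0$ on level $m$.
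\end{proof}

On level $0$, condition (W) is strictly weaker than (P); see Example~\ref{ex:zero}.

\section{Fredholm criteria for nonlinear maps}\label{s:nonlin}

We recall the Fredholm notion of \cite[\S3.3]{hwz2} and \cite[\S3.1]{hwzbook} for germs. For a section of an M-polyfold bundle it is applied to a filled version.

\begin{definition}\label{def:fred}
An sc-smooth germ $\Phi:Q\times E\to F$ is {\bf sc-Fredholm} if
\begin{equation}\label{conj}
G(x)\bigl(\Phi(x)-s(x)\bigr)=b(\varphi(x)),\qquad b(v,w)=\bigl(A(v,w),\,w-B(v,w)\bigr),
\end{equation}
for data of the following kind.
\begin{itemize}
\item $s$ is an sc$^+$ germ with $s(0)=\Phi(0)$, and $\varphi:Q\times E\to Q'\times W$ is an sc-diffeomorphism germ with $\varphi(0)=0$.
\item The $G(x):F\to\R^\ell\times W$ form a germ of strong bundle isomorphism. That is, they are linear isomorphisms, and $(x,y)\mapsto G(x)^{\pm1}y$ are sc-smooth germs both for the given scales on the fibres and for the fibres with index raised by one.
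\item For all $m\ge0$ and $\theta>0$ we have $|B(v,w)-B(v,w')|_m\le\theta|w-w'|_m$ near $0$ on level $m$.
\end{itemize}
We say that $\Phi$ has a {\bf normal form} if there are an sc-splitting $F=C\oplus Y$ with $\dim C<\infty$ and an sc-diffeomorphism germ $\psi:Q'\times Y\to Q\times E$ such that
\[
\Phi(\psi(v,y))=\Phi(0)+A(v,y)+y\qquad\text{with }A(v,y)\in C .
\]
\end{definition}

A germ with a normal form is sc-Fredholm, with $B=0$ and constant $G$. In \cite{W} both the Fredholm notion and the criterion also include the regularizing property, that $x$ near $0$ on level $m$ and $\Phi(x)\in F_{m+1}$ imply that $x$ lies on level $m+1$. This property can be added to the hypotheses and conclusions of Theorems~\ref{thm:split}, \ref{thm:ell} and \ref{thm:freeze}, and all counterexamples in \S\ref{s:ex} have it. Remark~\ref{rmk:strict} discusses a further difference in conventions.

For a germ $\Psi:(Q\times P)\times E\to F$ whose partial derivative $L_0=\rD_E\Psi(0)$ is sc-Fredholm, we use the notation of \S\ref{s:lin} and put
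\[
f(q,e):=\bigl(\Pi_Ke,\ \Pi_Y(\Psi(q,e)-\Psi(0))\bigr),\qquad h_\Psi(q,e):=(q,f(q,e)).
\]
If $P=0$ and $h_\Psi$ is an sc-diffeomorphism germ, then $\Psi$ has a normal form with $Q'=Q\times K$.

\subsection{A necessary condition}

\begin{proposition}\label{prop:nec}
Let $\Phi:Q\times E\to F$ be sc-Fredholm. Then $\rD_E\Phi(0)$ is an sc-Fredholm operator, and for every $m\ge0$ the operators $\rD_E\Phi(x)$, with $x$ near $0$ on level $m+1$, are uniformly Fredholm on level $m$.
\end{proposition}

\begin{proof}
Differentiating \eqref{conj} gives
\[
G(x)\rD\Phi(x)=\rD b(\varphi(x))\rD\varphi(x)+G(x)\rD s(x)-R(x),\qquad R(x)\xi:=(\rD G(x)\xi)\bigl(\Phi(x)-s(x)\bigr).
\]
Let $x\to0$ on level $m+1$, and take operator norms on level $m$. The operators $G(x)^{\pm1}$ and $\rD\varphi(x)^{\pm1}$ are uniformly bounded and strongly continuous. Since $(x,y)\mapsto G(x)y$ is sc$^1$ and linear in $y$, we have $\|R(x)\|\le c|\Phi(x)-s(x)|_{m+1}\to0$. The contraction property gives $\|\rD_wB(\varphi(x))\|\to0$. Also $\rD_vB(\varphi(x))\to\rD_vB(0)$ in norm, because $v$ is finite dimensional. Finally, $\rD_vB(0)$, $\rD A(\varphi(x))$ and $G(x)\rD s(x)$ are uniformly bounded from level $m$ to level $m+1$. With $J(v,w):=(0,w)$ we obtain
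\[
G(x)\rD\Phi(x)=J\,\rD\varphi(x)+S(x)+T(x),
\]
where $\|S(x)\|\to0$ and $T(x)$ is uniformly bounded from level $m$ to level $m+1$.

It follows that $\rD\Phi(x)$ is Fredholm on level $m$ with the index of $J$. If $x_\nu\to0$, the $\xi_\nu$ are bounded, and $\rD\Phi(x_\nu)\xi_\nu$ converges, then along a subsequence $J\rD\varphi(x_\nu)\xi_\nu$ converges. Along a further subsequence so do $\rD\varphi(x_\nu)\xi_\nu$ and $\xi_\nu$. This is (P). Restriction to $E$ preserves (P) and lowers the index by $\dim Q$.

In particular, $L_0=\rD_E\Phi(0)$ has the same index on all levels. As $m$ grows, its kernel can only shrink, and by density the dimension of its cokernel can only grow. So both are constant. Hence the kernel is smooth and $L_0(E_0)\cap F_m=L_0(E_m)$, which makes $L_0$ sc-Fredholm by \cite[Lemma~3.6]{W}. Lemma~\ref{lem:lin}(a) finishes the proof.
\end{proof}

\subsection{The sharp criterion for a splitting}

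\begin{definition}
An sc-smooth germ $\Psi:(Q\times P)\times E\to F$ is {\bf almost linear along $E$} if there is an sc$^0$ germ $(q,\xi)\mapsto L_q\xi$, linear in $\xi$, such that for all $m\ge0$ and $\theta>0$
\begin{equation}\label{almost}
|\Psi(q,e)-\Psi(q,e')-L_q(e-e')|_m\le\theta\,|e-e'|_m\qquad\text{near $0$ on level $m$.}
\end{equation}
\end{definition}

Differentiating \eqref{almost} shows that $\|\rD_E\Psi(q,e)-L_q\|\le\theta$ on level $m$ for $(q,e)$ near $0$ on level $m+1$. So $L_0=\rD_E\Psi(0)$, and if $P=0$ we can and will take $L_r=\rD_E\Psi(r,0)$. By the mean value formula, the continuity condition (ii-a) of \cite[Def.~4.3]{W} implies \eqref{almost}. A germ that is $C^1$ on each level is almost linear with the constant family $L_q=L_0$.

\begin{lemma}\label{lem:almost}
Let $\Psi$ be almost linear along $E$ with $L_0$ sc-Fredholm. Suppose that for each $m$ the $L_q$, with $q$ near $0$ on level $m$, are uniformly Fredholm on level $m$. Then $h_\Psi$ is an sc-diffeomorphism germ.
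\end{lemma}

\begin{proof}
On level $m$ we have $\|\widehat L_q^{-1}\|\le c$, and $e\mapsto f(q,e)-\widehat L_qe$ has Lipschitz constant at most $\frac1{2c}$ on a closed $\eps$-ball for small $q$. This gives (a) in Lemma~\ref{lem:inv}. For small $q$ and $z$, the map $e\mapsto e-\widehat L_q^{-1}(f(q,e)-z)$ is a contraction of this ball, which gives (b). Finally, (c) follows from $\|\rD_Ef(q,e)-\widehat L_q\|\le\frac1{2c}$.
\end{proof}

\begin{theorem}\label{thm:split}
Let $\Phi:Q\times E\to F$ be an sc-smooth germ that is almost linear along $E$, and put $L_r=\rD_E\Phi(r,0)$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\Phi$ is sc-Fredholm.
\item[(ii)] $L_0$ is sc-Fredholm, and $(L_r)$ is uniformly Fredholm on every level $m\ge0$.
\item[(iii)] $\Phi$ has a normal form.
\end{enumerate}
Moreover, if $L_0$ is sc-Fredholm, then $\Phi^1$ is sc-Fredholm if and only if on every level $m\ge1$ condition \emph{(W)} holds and $L_r$ is Fredholm with the index of $L_0$ for small $r$.
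\end{theorem}

\begin{proof}
Proposition~\ref{prop:nec} shows that (i) implies (ii), Lemma~\ref{lem:almost} shows that (ii) implies (iii), and (iii) implies (i) by definition. For the last claim, apply this equivalence to $\Phi^1$ and use Lemma~\ref{lem:lin}(b).
\end{proof}

The last claim is the corrected form of \cite[Thm.~4.5]{W}, together with its converse.

\subsection{A criterion without norm continuity}

\begin{theorem}\label{thm:ell}
Let $\Phi:Q\times E\to F$ be an sc-smooth germ, where all $E_m$ are reflexive and $L_0=\rD_E\Phi(0)$ is sc-Fredholm. Assume the following for every $m\ge1$.
\begin{enumerate}
\item[(U)] At all smooth points $x$ near $0$ on level $m$, the operator $L_x=\rD_E\Phi(x)$ restricts to a Fredholm operator $E_m\to F_m$ with the index of $L_0$, and satisfies \eqref{ell} with $c$ independent of $x$.
\end{enumerate}
If $h_\Phi$ is injective near $0$ on some level $M\ge1$, then $\Phi^M$ has a normal form and hence is sc-Fredholm. This injectivity is automatic if for some $1\le k\le M-2$ the scale satisfies
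\begin{equation}\label{interp}
|z|_{k+1}^2\le c\,|z|_k|z|_M\qquad\text{for all }z\in E_M .
\end{equation}
\end{theorem}

The Sobolev scale $H^m$ of a closed manifold satisfies \eqref{interp} with $k=1$ and $M=3$. Integration by parts shows that the weighted scale $H^{m+1,\delta_m}(\R\times S^1)$ of Floer theory satisfies it as soon as $2\delta_{k+1}\le\delta_k+\delta_M$.

\begin{proof}
The family $(L_x)$, indexed by the smooth points with the topology of level $m$, is continuous on level $m-1$. By Lemma~\ref{lem:lin}(b) there are $\eps,c>0$ such that $\rD_Ef(x)=\widehat L_x$ has an inverse of norm at most $c$ on level $m$, for all smooth $x=(r,e)$ with $|r|,|e|_m<\eps$. We take $\eps$ so small that $f$ is $C^1$ from this set in level $m$ to level $m-1$, and continuous on it for the topology of level $m-1$. Write $Z=K\times Y$.

\emph{Step 1: Let $m\ge1$, $\eta\in Z_m$ and $\rho:=c|\eta|_m$. If $|r|<\eps$ and $|e_0|_m+\rho<\eps$, then there is $e$ with $f(r,e)=f(r,e_0)+\eta$ and $|e-e_0|_m\le\rho$.}

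Fix $\theta>0$. For $t,t'\in[0,1]$ and $e,e'$ in the $\eps$-ball, write $(t,e)\preceq(t',e')$ if $t\le t'$ and
\[
|e'-e|_m\le\rho\,(t'-t),\qquad|f(r,e')-f(r,e)-(t'-t)\eta|_{m-1}\le\theta\,(t'-t).
\]
This is a partial order. By completeness of $E_m$, every chain above $(0,e_0)$ has an upper bound. So there is a maximal element $(t,e)\succeq(0,e_0)$.

Suppose that $t<1$. Choose a smooth point $x$ close to $(r,e)$ on level $m$ and put $\xi=\widehat L_x^{-1}\eta$, so that $|\xi|_m\le\rho$. The derivative of $f$ is norm continuous as an operator from level $m$ to level $m-1$. So we can arrange that $|\rD_Ef(r,e)\xi-\eta|_{m-1}\le\theta/2$. Then $(t,e)\preceq(t+\tau,e+\tau\xi)$ for small $\tau>0$, contradicting maximality.

Thus $t=1$, and we have found $e_\theta$ with $|e_\theta-e_0|_m\le\rho$ and $|f(r,e_\theta)-f(r,e_0)-\eta|_{m-1}\le\theta$. Along a sequence $\theta\to0$, the $e_\theta$ converge weakly in $E_m$ and hence strongly in $E_{m-1}$. The limit is the required solution.

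\emph{Step 2: Injectivity implies the normal form.} We check the hypotheses of Lemma~\ref{lem:inv} on the levels $m\ge M$. Step 1 with $e_0=0$ gives (b). Given $r,e,e'$ near $0$, Step 1 yields $e''$ near $0$ with $f(r,e'')=f(r,e')$ and $|e''-e|_m\le c|f(r,e')-f(r,e)|_m$. By injectivity $e''=e'$, which gives (a).

For (c), let $x$ be near $0$ on level $m+1$, and let $x_\nu$ be smooth points converging to $x$ on that level. For $\eta\in Z_{m+1}$, the vectors $\widehat L_{x_\nu}^{-1}\eta$ are bounded in $E_{m+1}$. A subsequence converges in $E_m$ to a solution of $\rD_Ef(x)\xi=\eta$. So the range contains the dense subspace $Z_{m+1}$.

\emph{Step 3: \eqref{interp} implies injectivity.} The estimate $|z|_k\le c|\rD_Ef(x)z|_k$ extends by continuity from smooth points to all $x$ near $0$ on level $k+1$. Suppose that $f(r,e+z)=f(r,e)$ with $r,e,z$ near $0$ on level $M\ge k+2$. Then
\[
\rD_Ef(r,e)z=\int_0^1\bigl(\rD_Ef(r,e)-\rD_Ef(r,e+tz)\bigr)z\;\mathrm{d}t .
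\]
By \eqref{lip2} and \eqref{interp} we get $|z|_k\le c|z|_{k+1}^2\le c'|z|_k|z|_M$. For $|z|_M<1/c'$ this forces $z=0$.
\end{proof}

\subsection{Infinitely many parameters and the converse}

A gluing parameter is a smoothing function of the point in the domain, simply because it is finite dimensional. This is the only property of it that is needed.

\begin{definition}
A {\bf freezing} of a germ $\Phi:Q\times E\to F$ consists of an sc-Banach space $P$, an sc$^+$ germ $\pi:Q\times E\to P$ with $\pi(0)=0$, and an sc-smooth germ $\Psi:(Q\times P)\times E\to F$ such that
\[
\Phi(r,e)=\Psi(r,\pi(r,e),e).
\]
\end{definition}

\begin{theorem}\label{thm:freeze}
Let $(\Psi,\pi)$ be a freezing of $\Phi$ such that $\rD_E\Psi(0)$ is sc-Fredholm and $h_\Psi$ is an sc-diffeomorphism germ. Then $\Phi^1$ has a normal form. In particular, $\Phi^1$ is sc-Fredholm if $\Psi$ satisfies the hypotheses of Lemma~\ref{lem:almost}.
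\end{theorem}

\begin{proof}
Use $h_\Psi$ to introduce coordinates $(r,p,k,y)\in Q\times P\times K\times Y$, and express $u:=p-\pi(r,e)$ in these coordinates. The zero set of $u$ is the graph of $\pi$, and on it we have $y=\Pi_Y(\Phi-\Phi(0))$.

Since $u-p$ is an sc$^+$ germ, $\rD_Pu(0)$ is sc-Fredholm. The derivative of $u$ at $0$ along $P\times K\times Y$ is onto, because $h_\Psi$ preserves $r$ and $\partial_pu=\id$ in the original coordinates. As $Y_\infty$ is dense in $Y$, there is an sc-splitting $Y=Y'\oplus Y''$ with $\dim Y'<\infty$ such that the derivative along $\Omega:=P\times K\times Y'$ is already onto. This derivative is sc-Fredholm. Let $K'$ be its kernel.

The germ $u^1$ is $C^1$ on each level. So Lemma~\ref{lem:almost} applies to it, with parameter $(r,y'')$ and variable $\omega\in\Omega^1$. It shows that, after raising the index by one,
\[
(r,y'',\omega)\mapsto(r,y'',\Pi_{K'}\omega,u)
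\]
is an sc-diffeomorphism germ. Restricting it to $u=0$, we find that $(r,\Pi_{K'}\omega,y'')$ are sc-smooth coordinates on the graph of $\pi$ over $Q\times E^1$, and hence on $Q\times E^1$ itself. Here $y''$ is the projection of $\Phi-\Phi(0)$ along the finite dimensional space $C\oplus Y'$. This is a normal form.
\end{proof}

Example~\ref{ex:freeze} gives a map covered by this theorem that is not almost linear along any subspace of finite codimension.

\begin{theorem}\label{thm:conv}
If $\Phi:Q\times E\to F$ is sc-Fredholm, then $\Phi^2$ has a normal form. Consequently, the following properties of an sc-smooth germ are equivalent, if each is required only after raising the index by some finite amount.
\begin{enumerate}
\item[(i)] It is sc-Fredholm.
\item[(ii)] It has a normal form.
\item[(iii)] After a change of coordinates in the base, it is sc-Fredholm with respect to a splitting in the sense of \cite[Def.~4.3]{W}, and on every level the index of $L_r$ is constant for small $r$.
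\end{enumerate}
For reflexive $E$ they are also equivalent to \emph{(iv)}: after a change of coordinates in the base, it satisfies the hypotheses of Theorem~\ref{thm:ell}, including injectivity.
\end{theorem}

\begin{proof}
Take data as in Definition~\ref{def:fred}. The germ $w-B(v,w)$ is almost linear along $W$ with constant family $\id$. By Lemma~\ref{lem:almost}, $(v,w)\mapsto(v,w-B(v,w))$ is an sc-diffeomorphism germ. Composing $\varphi$ with it, we may assume that $B=0$. In the coordinates given by $\varphi$ we then have
\[
\Phi(v,w)=s(v,w)+G(v,w)^{-1}\bigl(A(v,w),w\bigr).
\]
Define $\Psi:(Q'\times W)\times W^1\to F^1$ by
\[
\Psi(v,p,w):=s(v,p)+G(v,p)^{-1}\bigl(A(v,p),w\bigr).
\]
This germ is sc-smooth because $s$ is sc$^+$ and $G$ is strong. The map $\pi(v,w):=w$ is sc$^+$ from $Q'\times W^1$ to $W$, and $(\Psi,\pi)$ is a freezing of $\Phi^1$.

The germ $\Psi$ is affine in $w$, so it is almost linear with $L_{v,p}\xi=G(v,p)^{-1}(0,\xi)$. These operators have index $-\ell$ on every level, and $L_0$ is sc-Fredholm. They satisfy (P) because $G^{\pm1}$ are strongly continuous. So Theorem~\ref{thm:freeze} gives a normal form for $\Phi^2$.

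This proves that (i) implies (ii). A normal form $A(v,y)+y$ is regularizing, and it is $C^1$ on each level $m\ge1$. Its derivative along $Y$ is the inclusion plus a norm continuous family of operators with values in $C$. So after raising the index by one it satisfies (iii) and (U), and Lemma~\ref{lem:almost} gives the injectivity in (iv). Finally, (iii) and (iv) imply (i) by Theorems~\ref{thm:split} and \ref{thm:ell}.
\end{proof}

\begin{corollary}\label{cor}
Consider germs on sc-Banach spaces, without boundary.
\begin{enumerate}
\item[(a)] If $\Phi:\R^d\times E\to F$ is sc-Fredholm, then $(h_\Phi)^3$ is an sc-diffeomorphism germ. In particular, if $\Phi(0)=0$ and $\rD\Phi(0)$ is invertible, then $\Phi^3$ is an sc-diffeomorphism germ.
\item[(b)] If $\Phi_1,\Phi_2$ are composable sc-Fredholm germs with $\Phi_1(0)=0$, then $(\Phi_2\circ\Phi_1)^k$ is sc-Fredholm for some $k$.
\end{enumerate}
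\end{corollary}

\begin{proof}
(a) Let $\psi$ be the coordinates of a normal form for $\Phi^2$. Their domain has no boundary, since a coordinate function of full rank cannot have an interior minimum. The germ $h_\Phi\circ\psi$ is the sum of a linear sc-operator and a germ with values in a finite dimensional space of smooth points. So it is $C^1$ on the levels $m\ge1$ of the raised scale. Its derivative at $0$ is an sc-isomorphism, and Lemma~\ref{lem:almost} applies. For the second claim use the trivial splitting, for which $h_\Phi=\Phi$.

(b) After raising the index and changing coordinates, we may assume that $\Phi_1(v,y)=A(v,y)+y\in C\oplus Y$. Then $\pi=A$ and $\Psi(v,p,y)=\Phi_2(p+y)$ form a freezing of $\Phi_2\circ\Phi_1$. By (a), applied to $\Phi_2$ on $C\times Y$, the germ $h_\Psi$ becomes an sc-diffeomorphism after raising the index. Now use Theorem~\ref{thm:freeze}.
\end{proof}

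\begin{remark}\label{rmk:strict}
In Definition~\ref{def:fred} the neighbourhoods for $\varphi$ may shrink with the level, whereas \cite[Def.~4.1]{W} asks for $\varphi$ to be sc-smooth on one open set. Our reading makes Proposition~\ref{prop:nec}, the first claim of Theorem~\ref{thm:conv}, and the counterexamples stronger.

In Theorem~\ref{thm:split} the difference is immaterial. Take $s=\Phi(0)$, the linear coordinates $E=K\oplus W$ with $W=\ker\Pi_K$, and
\[
G(r)y=\bigl(y-\Pi_Yy,\ \widehat L_r^{-1}(0,\Pi_Yy)\bigr).
\]
This is sc-smooth by Lemma~\ref{lem:almost} applied to $(r,e)\mapsto L_re$. It is strong because $r$ is finite dimensional, and \eqref{almost} gives the contraction on all levels $m\ge0$.

In Theorem~\ref{thm:ell} with \eqref{interp}, one obtains $\varphi$ on an open set if $\Phi$ is sc-smooth and regularizing on an open set and (U) holds near every point of level $m$. Indeed, by Step 3 the operator $\widehat L_x$ is injective on level $k$ for all $x$ near $0$ on level $M$. Injectivity is the only property of the base point used to derive \eqref{unif} from \eqref{ell}. So the proofs of Theorem~\ref{thm:ell} and Lemma~\ref{lem:inv} apply around each such $x$, on the levels that contain it. The regularizing property then ensures that $h_\Phi^{-1}$ preserves levels. For Theorem~\ref{thm:freeze} we claim only the germ version.
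\end{remark}

\section{Examples}\label{s:ex}

Let $S$ be the sc-Hilbert space of sequences $(\xi_n)_{n\ge1}$ with norms $|\xi|_m^2=\sum_n4^{mn}\xi_n^2$ and standard basis $\mathbf e_n$. Fix a smooth nondecreasing function $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Put
\[
b_n(t):=\beta(n-1/t)\ \text{ for }t>0,\qquad b_n(t):=0\ \text{ for }t\le0 .
\]
For $n\ge1$ the function $b_n$ is smooth, vanishes for $t\le1/n$, and satisfies $\|b_n\|_{C^i}\le c_in^{2i}$. As in \cite{FZW}, the examples use perturbations that escape to infinity as a parameter tends to $0$. Their smoothness comes from the following observation.

\begin{lemma}\label{lem:smooth}
Let $\Theta(p,\xi)=A(p)\xi$ be an sc$^0$ map $P\times E\to F$ that is linear in $\xi$. If $A:P_0\to\mathcal L(E_{m+1},F_m)$ is classically smooth for every $m$, then $\Theta$ is sc-smooth.
\end{lemma}

\begin{proof}
The map $\Theta$ is $C^1$ from level $m+1$ to level $m$, with derivative $A(p)\dot\xi+(\rD A(p)\dot p)\xi$. The second term is classically smooth on each level of the tangent space, hence sc-smooth. The first term is $\Theta(p,\dot\xi)$. So $\Theta$ is sc$^1$, and $\rT\Theta$ is sc$^k$ whenever $\Theta$ is.
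\end{proof}

Each family below has the form $\sum_n\theta_n(p)T_n$ with scalar functions $\theta_n$. It is locally uniformly bounded on each level and continuous on finitely supported sequences, hence sc$^0$. Moreover, $\sum_n\|\theta_n\|_{C^i}\|T_n\|_{\mathcal L(E_{m+1},F_m)}<\infty$ for all $i,m$. So Lemma~\ref{lem:smooth} applies.

\begin{example}[The bottom level is lost]\label{ex:zero}
\emph{There is a map that satisfies \cite[Def.~4.3]{W}, and whose partial linearizations are all sc-Fredholm with the same index, but which is not sc-Fredholm at $0$.}

Put $a_n(t)=\frac32\bigl(b_n(t)-b_n(t/2)\bigr)\in[0,\frac32]$. Define $\Phi:\R\times S\to\R\times S$ by $\Phi(t,\xi)=L_t\xi=(\lambda_t(\xi),M_t\xi)$, where
\[
\lambda_t(\xi)=\sum_n\bigl(b_n(t)-b_{n-2}(t)\bigr)\xi_n,\qquad(M_t\xi)_n=\xi_n-a_n(t)\,\xi_{n+1}.
\]
Then $L_0\xi=(0,\xi)$, so $\widehat L_t=M_t$. Each $L_t-L_0$ has finite rank and smooth values. So $\Phi$ is regularizing and all $L_t$ are sc-Fredholm of index $-1$. Condition (ii-a) holds by linearity. For (W) it suffices to bound $L_t$ uniformly from below. On the levels $m\ge1$ this follows from $\|M_t-\id\|\le\frac34$.

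On level $0$ let $R=1/t\ge3$, $p=\lceil R+1\rceil$ and $q=\lfloor2R\rfloor$. Then $a_n=\frac32$ for $p\le n\le q$, and $a_n=0$ for $n\le p-2$ and for $n\ge q+2$. Define a sequence $\kappa$ by $\kappa_n=(\frac23)^{n-p}$ for $p\le n\le q+1$, by $\kappa_{p-1}=a_{p-1}$, and by $\kappa_n=0$ otherwise. Then
\[
M_t\kappa=(\tfrac23)^{q+1-p}\,\mathbf e_{q+1},\qquad1\le|\kappa|_0\le c,\qquad\lambda_t(\kappa)\ge1 .
\]
If $\eta=M_t\xi$, then $\xi_{n+1}=\frac23(\xi_n-\eta_n)$ for $p\le n\le q$, and $\xi_{p-1}=\eta_{p-1}+a_{p-1}\xi_p$, and $\xi_n=\eta_n$ for $n\le p-2$ and for $n\ge q+2$. Hence $|\xi-\xi_p\kappa|_0\le c|\eta|_0$. Applying $\lambda_t$ gives $|\xi_p|\le|\lambda_t(\xi)|+c|\eta|_0$. So $|\xi|_0\le c|L_t\xi|_0$ uniformly in $t$, and (W) holds on level $0$ as well.

However, $|M_t\kappa|_0\to0$ as $t\to0$, so \eqref{unif} fails on level $0$. By Proposition~\ref{prop:nec}, $\Phi$ is not sc-Fredholm.
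\end{example}

\begin{example}[The index must be controlled on all levels]\label{ex:index}
\emph{There is a map $\Phi$ that satisfies \cite[Def.~4.3]{W}, but for which no $\Phi^k$ is sc-Fredholm at $0$.}

Put $W_n=2^{(n+1)!}$, so that $W_{n+1}=W_n^{n+2}$. Let $E$ be the sequence space with norms $|x|_m^2=\sum w_{n,m}^2x_n^2$, where
\[
w_{n,0}=1,\qquad w_{n,1}=2^n,\qquad w_{n,m}=2^{(m-2)n}W_n\quad\text{for }m\ge2 .
\]
Then $w_{n,m+1}\ge2^nw_{n,m}$. Define
\[
\gamma_n(x)=\beta\Bigl(2-\sum_{j\le n}W_j^2x_j^2\Bigr),\qquad N(x)=\sum_n\frac{2W_n}{W_{n+1}}\,\gamma_n(x)\,x_n\,\mathbf e_{n+1},\qquad\Phi(t,x)=x-b(t)N(x),
\]
where $b(t)$ is the diagonal operator with entries $b_n(t)$.

On $E_0$ the $i$-th derivative of $\gamma_n$ is bounded by $c_iW_n^i$. So $N:E_0\to E_1$ is classically smooth. On $E_2$ all derivatives of $\gamma_n$ are bounded independently of $n$. So $N:E_m\to E_m$ is classically smooth for $m\ge2$ as well. Hence $\Phi$ is sc-smooth and satisfies (ii-a).

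We have $L_t=\id-b(t)T$ with $T=\rD N(0)$. The operator $T$ is bounded from $E_0$ to $E_1$, hence compact on the levels $0$ and $1$. Since $b(t)\to0$ strongly, $L_t\to\id$ in norm on these levels. This gives (W) on these levels. It also gives condition (iii) of \cite[Def.~4.3]{W}, which asks for $L_0$ to be sc-Fredholm, for constant index on level $0$, and for $L_t\xi\in E_1$ to imply $\xi\in E_1$.

On a level $m\ge2$, use the orthonormal coordinates $\hat\xi_n=w_{n,m}\xi_n$ and put $\mu=2^{m-1}\ge2$. The equation $L_t\xi=\eta$ reads
\begin{equation}\label{rec}
\hat\xi_n-\mu\,b_n(t)\,\hat\xi_{n-1}=\hat\eta_n .
\end{equation}
Let $t>0$ and $p=\lceil1+1/t\rceil$. Then $\hat\xi_n=\hat\eta_n$ for $n\le p-2$. For $n\ge p-1$, solving \eqref{rec} backwards gives
\begin{equation}\label{back}
\hat\xi_n=-\sum_{i\ge1}\mu^{-i}\hat\eta_{n+i}.
\end{equation}
So $|\xi|_m\le2|L_t\xi|_m$, which gives (W).

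It remains to check that $\Phi$ is regularizing as a germ. Passing from level $0$ to level $1$ uses only $N(E_0)\subset E_1$. If $x\in E_1\setminus E_2$, then $\gamma_n(x)=0$ for large $n$, so $N(x)$ is smooth and $\Phi(t,x)\notin E_2$. If $m\ge2$ and $|x|_m\le1$, then $\Phi(t,x)=L_tx$, and \eqref{back} shows that $L_tx\in E_{m+1}$ implies $x\in E_{m+1}$.

So all of \cite[Def.~4.3]{W} holds. But for $t>0$ and $m\ge2$, the operator \eqref{rec} differs by a finite rank operator from $\id-\mu\sigma$, where $\sigma$ is the unilateral shift. Hence it has index $-1$, whereas $L_0=\id$. By Proposition~\ref{prop:nec}, no $\Phi^k$ is sc-Fredholm.

The implicit function theorem itself fails here. Let $y$ be smooth with positive entries. Then $\Phi(t,x)-ty$ also satisfies \cite[Def.~4.3]{W}, but by \eqref{rec} it has no zero with $t>0$ and $|x|_2\le1$. The proof in \cite{W} does not apply because it inverts the reduced operators on all levels, but derives only an injectivity estimate on the higher ones.
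\end{example}

For the last two examples let $m_j-1$ be the exponent of $2$ in $j$. Then $1\le m_j\le j$, and each positive integer is the value of $m_j$ on an infinite arithmetic progression.

\begin{example}[The invariant estimate is not sufficient]\label{ex:shift}
\emph{There is an sc-smooth map $\Phi:S\times S\to S\times S$ that is bijective on every level, such that on level $m$ the operator $\rD\Phi$ is invertible at every point of level $m+1$ with locally bounded inverse, but no $\Phi^k$ is sc-Fredholm at $0$.} This strengthens \cite[Lemma~2.3]{FZW}, where the inverses are not locally bounded.

Let $T_j\mathbf e_n=\frac32\,2^{-m_j}\mathbf e_{n+1}$ for $3^j\le n<2\cdot3^j$, and $T_j\mathbf e_n=0$ otherwise. These operators are nilpotent and act on the disjoint blocks of indices $[3^j,2\cdot3^j]$. On level $m$ the norm of $T_j$ is $\frac32\,2^{m-m_j}$. With $U_{ij}=2^{(m_j+1)i}u_i$, put
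\[
\theta_j(u)=\beta(U_{jj}^2-1)\,\beta\Bigl(1-\sum_{i<j}U_{ij}^2\Bigr),\qquad A(u)=\id-\sum_j\theta_j(u)T_j,\qquad\Phi(u,x)=(u,A(u)x).
\]
On $S_0$ we have $\|\theta_j\|_{C^i}\le c_i2^{ij(j+1)}$, while $\|T_j\|_{\mathcal L(S_{m+1},S_m)}\le c\,2^{-3^j}$. So $\Phi$ is sc-smooth.

On level $m$, the blocks with $m_j>m$ differ from the identity by at most $\frac34$. For each $u$ and each value of $m_j$, at most one $\theta_j(u)$ is nonzero. So $A(u)$ is an sc-isomorphism for every $u\in S_0$, and $\Phi$ is bijective on each level. In particular, it is regularizing.

If $m_j\le m$ and $\theta_j(u)\ne0$, then $2^{(m+1)j}|u_j|>1$. For $u$ near a given point of $S_{m+1}$, this confines $j$ to a fixed finite set. So $A(u)^{-1}$ is locally bounded on level $m$. The same then holds for the inverse of the triangular operator $\rD\Phi(u,x)$.

Now fix $m\ge1$ and let $j\to\infty$ with $m_j=m$. The points $u^j=\sqrt2\;2^{-(m+1)j}\mathbf e_j$ tend to $0$ in $S_m$, and $A(u^j)=\id-T_j$. Let $x^j$ be supported in the $j$-th block, with $2^{mn}x^j_n=(\frac23)^{2\cdot3^j-n}$. Then $|x^j|_m\ge1$, but $|A(u^j)x^j|_m=(\frac23)^{3^j}\to0$. So $\Phi^{-1}$ is discontinuous at $0$ on every level $m\ge1$. By Corollary~\ref{cor}(a), no $\Phi^k$ is sc-Fredholm.
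\end{example}

\begin{example}[Infinitely many parameters]\label{ex:freeze}
Define $\Phi:S^1\to S^1$, on the scale $S$ with index raised by one, by
\[
\Phi(x)_n=\bigl(2+\sin(n\,x_{m_n})\bigr)x_n .
\]
It has the freezing $\Psi(p,x)_n=(2+\sin(n\,p_{m_n}))x_n$ with $P=S$ and $\pi(x)=x$. The operators $L_p$ are diagonal with entries in $[1,3]$. So $\Phi^1$ is sc-Fredholm by Theorem~\ref{thm:freeze}.

On the other hand, every subspace of finite codimension contains a finitely supported $x\ne0$. Up to finite rank, $\rD\Phi(tx)-\rD\Phi(0)$ is diagonal with entries $\sin(nt\,x_{m_n})$. For all small $t\ne0$ its essential norm is at least $\frac12$ on every level. So no $\Phi^k$ is almost linear along an sc-subspace of finite codimension, and the criteria of \cite{W,hwzgw,hwzI} do not apply for any splitting.
\end{example}

\end{document}
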